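\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\sm}{\setminus}

\title{Strong Equilibria in Network Creation Games with Sublinear Edge Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We consider the network creation game of Fabrikant et al., in which each of $n$ players buys edges at price $\alpha$ and also pays the sum of her distances to all other players. Its strong equilibria, i.e., the outcomes from which no coalition can profitably deviate, have been characterized only for $\alpha<2$. For $\alpha>2$ every star is a strong equilibrium, and other examples are known for $\alpha\ge 2n$. We prove that there is a constant $\gamma>0$ such that for all $2<\alpha\le\gamma n$ the strong equilibria are exactly the stars. Hence the strong price of anarchy equals $1$ throughout this range, whereas the price of anarchy is unbounded there. The linear bound on $\alpha$ is best possible up to the value of $\gamma$.
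\end{abstract}

\section{Introduction}

This paper is about coalitions in the \emph{network creation game} of Fabrikant et al.~\cite{FLMPS}. The players $N=\{1,\dots,n\}$ are the nodes of a graph. Player $v$ chooses a set $s_v\subseteq N\sm\{v\}$ and buys an edge to each of its members at price $\alpha$. The joint strategy $s$ defines an undirected graph $G(s)$ with distance function $d$, and the cost of $v$ is
\[
c_v(s):=\alpha|s_v|+\sum_{u\in N}d(v,u).
\]
For $\alpha\ge2$ the social cost $\sum_v c_v(s)$ is minimized by a star~\cite{FLMPS}. Here and below, every edge of a star is bought by exactly one endpoint.

Nash equilibria can be very different from stars. Affine planes yield strict equilibria with cycles for prices up to order $\sqrt n$~\cite{AEEMR}. Moreover, there are equilibria with $\alpha=o(n)$ whose social cost exceeds the optimum by an unbounded factor~\cite{ABGL}. These networks resist deviations of single players, and one may ask whether any such network also resists groups. A joint strategy is a \emph{strong equilibrium}~\cite{Aumann} if no non-empty coalition can change its strategies so that the cost of every member strictly decreases. The \emph{strong price of anarchy} is the largest ratio between the social cost of a strong equilibrium and the optimum.

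Andelman, Feldman and Mansour~\cite{AFM} showed that for $\alpha\ge2$ strong equilibria exist and the strong price of anarchy is at most $2$. Janus and de Keijzer~\cite{JK} characterized the strong equilibria for $\alpha<2$ and proved that for $\alpha\ge2$ every star is one. They also considered the natural conjecture that for $\alpha>2$ there are no others, and refuted it for $\alpha\ge2n$. This leaves several questions. Can a strong equilibrium with a sublinear price $\alpha>2$ be anything but a star? Can it contain a cycle? And what is the strong price of anarchy at these prices?

\paragraph{Our contributions.}
We answer these questions with the following theorem.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that for all $n$ and $\alpha$ with $2<\alpha\le\gamma n$, every strong equilibrium is a star.
\end{theorem}

\begin{enumerate}
\item \emph{Structure:} All stars are strong equilibria~\cite{JK}, so the theorem is a complete characterization in this range. In particular, it covers every fixed $\alpha>2$ for all large $n$.
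\item \emph{Inefficiency:} For $2<\alpha\le\gamma n$ the strong price of anarchy is exactly $1$.
\item \emph{Threshold:} By the examples in~\cite{JK}, the theorem fails for $\gamma=2$. Thus the bound on $\alpha$ has the right order of growth.
\end{enumerate}
Our proof does not give an explicit value of $\gamma$. We make no claim about $\alpha=2$ or $\alpha>\gamma n$.

\paragraph{Related work.}
The closest works are \cite{AFM} and \cite{JK}. Together they place the strong price of anarchy, taken over all $n$ and $\alpha$, between $3/2$ and $2$. Janus and de Keijzer also study improvement dynamics that start from trees when $\alpha<n/2$. Trees are the easy case of Theorem~\ref{thm:main}, and the difficulty lies in excluding cycles. Friedrich et al.~\cite{FGLZ} study coalitions in the bilateral game, where both endpoints pay for an edge.

Fabrikant et al.~\cite{FLMPS} conjectured that all non-transient Nash equilibria are trees once $\alpha$ exceeds a constant. Albers et al.~\cite{AEEMR} disproved this, and the tree property is now known for $\alpha>2n$~\cite{DV}. The price of anarchy is constant for $\alpha\le n^{1-\varepsilon}$~\cite{DHMZ} and tends to $1$ for fixed non-integral $\alpha>2$~\cite{GHLL}. Alimi et al.~\cite{ABGL} recently showed that it is unbounded for suitable $\alpha=o(n)$.

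\paragraph{Our techniques.}
Our first tool is an ordering argument: every coalition has a member who does not profit, so we remove her, repeat, and add up the resulting inequalities. Arguments of this kind bound the inefficiency of coalitional equilibria in~\cite{AFM,RS}. Applied to the star deviation of~\cite{AFM}, it shows that almost all distances are at most two. We also use familiar unilateral deviations, namely buying a dominating set~\cite{FLMPS}, keeping the edges of a shortest path tree~\cite{AEEMR}, and copying a neighborhood (see, e.g.,~\cite{ABGL}).

The main further ingredient is that a large coalition can pay a player in degree. If $k$ members attach to a new hub, then the hub saves $k$ and can buy about $k/\alpha$ edges on their behalf. We use this to show that strong equilibria have $O(n)$ edges. The critical case has $\alpha=\Theta(\sqrt n)$ and $\Theta(n^{3/2})$ edges, like the affine planes. There we average over a nested family of coalitions. We then reduce sparse equilibria to graphs with two hubs, which we rule out directly.

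\section{Preliminaries}

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of strong equilibria $s$ with $\alpha>2$ and $\alpha/n\to0$, none of which is a star. We fix such a sequence for the rest of the paper and derive a contradiction. Asymptotic notation refers to this sequence and is uniform over the players, and all statements are meant for large $n$. We pass to subsequences freely. So a quantity that is not $o(f)$ may be assumed to be $\Omega(f)$, and one that is not $O(f)$ may be assumed to be $\omega(f)$.

The graph $G=G(s)$ is connected, and no edge is bought twice. Let $m$ be the number of its edges. We write $o_v:=|s_v|$ and let $\inn_v$ be the number of players who buy an edge to $v$. Two nodes are \emph{far} if their distance is at least three. With $X_v:=\sum_u(d(v,u)-2)^+$, the \emph{reduced cost} of $v$ is
\begin{equation}\label{eq:cost}
e_v:=c_v-2(n-1)=\alpha o_v-\deg v+X_v=(\alpha-1)o_v-\inn_v+X_v .
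\end{equation}
At most $X_v$ nodes are far from $v$. We call $b_v:=e_v/\alpha$ the \emph{budget} of $v$. In a deviation, the purchase of an edge that is present anyway is skipped.

A \emph{leaf} is a node of degree one, and an \emph{inner edge} joins two non-leaves. We write $N[v]$ for the closed neighborhood of $v$. A set \emph{dominates} $v$ if it meets $N[v]$. Finally, let
\[
\tau:=\min_{w\in N}\,(\deg w+X_w/\alpha)\ge 1
\qquad\text{and}\qquad
\rho:=\max\{\alpha,n/\alpha\}\ge\sqrt n .
\]
Note that $n/\rho\le\alpha\le\rho$.

\section{Deviations}\label{sec:dev}

We first show that few pairs of nodes are far.

\begin{lemma}\label{lem:peel}
Every non-empty $S\subseteq N$ contains a node $v$ with $\sum_{u\in S}(d(v,u)-2)^+\le\alpha$. Consequently, $\sum_vX_v\le2\alpha n$ and $m\ge n(\tau-2)/2$.
\end{lemma}
\begin{proof}
Suppose that $S$ has no such node, and fix $z\in S$. Let every player in the non-empty set $S\sm N[z]$ buy an edge to $z$. All distances within $S$ are now at most two, so each buyer gains more than $\alpha$, a contradiction.

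Apply this to $S=N$, remove the node obtained, and repeat. Each pair of nodes occurs in exactly one of the $n$ resulting inequalities, so $\sum_vX_v\le2\alpha n$. It follows that $n\tau\le2m+2n$.
\qed
\end{proof}

The next lemma collects consequences of unilateral deviations. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:uni}
The following holds:
\begin{enumerate}
\item[(a)] No node is adjacent to all other nodes.
\item[(b)] If $D\subseteq N\sm\{u\}$ dominates every node other than $u$, then $o_u\le|D|$.
\item[(c)] Every $u$ has $X_u\le\alpha(\tau+1)$. There are numbers $k_u\ge0$ with $\sum_uk_u\le n$ and $o_u\le\frac{\alpha}{\alpha-1}\tau+1+k_u$.
\item[(d)] If $\alpha\ge40$, then deleting an inner edge increases each distance by at most $20$, and every player buys $O(\tau)$ edges to non-leaves.
\end{enumerate}
\end{lemma}

Next we show that a large coalition whose members each save the price of $\theta$ edges can afford to reconnect $\Omega(\theta\rho)$ outsiders.

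\begin{lemma}\label{lem:cover}
Fix $\kappa\in(0,1]$ and let $\theta\to\infty$. Let $s'$ differ from $s$ only on a set $K$ of at least $\kappa n$ players, where $G'=G(s')$ may be disconnected. Suppose that $K$ spans $o(n^2)$ edges of $G'$ and that
\[
\alpha|s'_v|-\deg_{G'}v\le e_v-\theta\alpha\qquad\text{for all }v\in K.
\]
Let $F$ be the set of nodes outside $K$ that are far in $G'$ from some member of $K$. Then $|F|\ge\kappa\theta\rho/8$.
\end{lemma}
\begin{proof}
Suppose that $|F|<\kappa\theta\rho/8$. We extend $s'$ to a profitable deviation.

If $\alpha\ge\sqrt n$, every member adds an edge to one fixed member. Each also adds at most $\lceil1/\kappa\rceil$ edges so that $K$ dominates $F$. A member is then within distance three of $F$ and within distance two of all other nodes. Her reduced cost is at most $e_v-\theta\alpha+(2+1/\kappa)\alpha+|F|<e_v$.

If $\alpha<\sqrt n$, let $h:=\lfloor4\alpha|F|/|K|\rfloor+1$. Then $h=O(\sqrt n)$ and $h<\theta$. Choose as \emph{hubs} $h$ members with at most $|K|/4$ neighbors in $G'[K]$. Every member adds edges to all hubs. Each hub also adds at most $\lceil|F|/h\rceil$ edges so that the hubs dominate $F$. These last edges cost her at most $|K|/4+\alpha$, while her degree grows by at least $3|K|/4-1$. No node is now far from a member, so all members profit.
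\qed
\end{proof}

\begin{corollary}\label{cor:cover}
Fix $\kappa\in(0,1]$ and let $\theta\to\infty$. Let $H,K\subseteq N$ satisfy $|K\sm H|\ge\kappa n$ and $b_v\ge|H|+\theta$ for all $v\in K$. Then at least $\kappa\theta\rho/8$ nodes outside $K$ are not dominated by $H$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:cover} to the coalition $K\sm H$ with $s'_v=H$.
\qed
\end{proof}

Our last general deviation saves only one edge per member.

\begin{lemma}\label{lem:merge}
Let $m=O(n)$. It is impossible for all but $o(n/\alpha)$ players to each mark two edges that they buy, in such a way that only $o(n/\alpha)$ nodes receive $\alpha-1$ or more marked edges.
\end{lemma}
\begin{proof}
Otherwise, let $K$ consist of the marking players who receive fewer than $\alpha-1$ marked edges. Then $|N\sm K|=o(n/\alpha)$. Choose $z\in K$ of degree $O(1)$. All other members replace their two marked edges by one edge to $z$, and $z$ adds edges to all of $N\sm K$.

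Now $z$ is adjacent to everyone. She pays $o(n)$ and gains at least $n-O(1)$. Every other member $v$ lowers $o_v$ by at least one, lowers $\inn_v$ by less than $\alpha-1$, and has no far node. By~\eqref{eq:cost} she profits as well.
\qed
\end{proof}

\section{Sparsity}

In this section we prove that $G$ has only linearly many edges.

\begin{theorem}\label{thm:sparse}
We have $\tau=O(1)$. Hence $m=O(n)$ and $X_v=O(\alpha)$ for all $v$.
\end{theorem}
\begin{proof}
The second statement follows from the first by Lemma~\ref{lem:uni}(c). Suppose that $\tau\to\infty$. Since $o_u\le2\tau+1+k_u$ and $m\ge n(\tau-2)/2$, we have the following facts:
\begin{itemize}
\item $m=\Theta(\tau n)$;
\item any $o(n)$ players together buy $o(\tau n)$ edges;
\item at least $n/10$ players buy at least $\tau/4$ edges each.
\end{itemize}
Also, every leaf $\ell$ has $X_\ell\ge(\tau-1)\alpha$. We distinguish three cases.

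\medskip\noindent\emph{Case 1: $\alpha=O(1)$.}
Assume first that $\tau=\Omega(n)$. By Lemma~\ref{lem:peel}, all but $O(1)$ nodes have degree at least $\tau/2$. The exceptions together with $O(\log n)$ random nodes dominate $N$ with positive probability. Lemma~\ref{lem:uni}(b) then gives $m=O(n\log n)$, a contradiction. So $\tau=o(n)$ and $m=o(n^2)$.

Color the nodes red or blue by fair coins. Let $K$ be the set of red players who buy at least $\tau/8$ edges to blue nodes. Its expected size is at least $n/40$, so fix a coloring with $|K|\ge n/40$. Let the members drop their edges to blue nodes. This lowers each $\alpha o_v-\deg v$ by at least $(\alpha-1)\tau/8\ge\alpha\tau/16$. Lemma~\ref{lem:cover} gives $n\ge|F|=\Omega(\tau n/\alpha)$, a contradiction.

\medskip\noindent\emph{Case 2: $\alpha\to\infty$ and $\tau=o(\sqrt n)$.}
We first show that almost all players have nearly the same budget. For a non-leaf $v$ let $I_v:=\sum_{u:\,v\in s_u}\deg u$. The set $s_v$ dominates all but $1+I_v+X_v$ nodes. By Lemma~\ref{lem:uni}(d), the sum of $I_v$ over the non-leaves is $O(\tau m)=o(\tau\rho n)$. There are $O(n/\tau)$ leaves. By Markov's inequality there is a set $W$ of $n-o(n)$ non-leaves such that
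\begin{equation}\label{eq:W}
1+I_v+X_v=o(\tau\rho)\quad\text{and}\quad b_v=o_v+o(\tau)\qquad\text{for all }v\in W.
\end{equation}
Let $v\in W$ minimize $o_v$, and put $t:=o_v=O(\tau)$. Corollary~\ref{cor:cover} with $H=s_v$ shows that, for every fixed $\eta>0$, only $o(n)$ players have budget at least $t+\eta\tau$. After removing $o(n)$ nodes from $W$, all $w\in W$ thus satisfy $o_w=t+o(\tau)$ and $b_w=t+o(\tau)$. The set $L:=N\sm W$ buys $o(\tau n)$ edges, so $t\ge\tau/2-o(\tau)$.

Next we examine the players of small budget. Let $\varepsilon:=2^{-10}$. Corollary~\ref{cor:cover} with $H=\emptyset$ gives a set $B\subseteq L$ of $\Theta(\tau\rho)$ players with budget below $\varepsilon\tau$. None of them is a leaf. Let $J_v$ be the number of pairs $(z,u)$ with $z\in L$, $u\in s_z$ and $v\in s_u$. Then $\sum_{v\in B}J_v=o(\tau n)\cdot O(\tau)$. So there is a set $B'\subseteq B$ with $|B'|\ge|B|/2$ whose nodes satisfy
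\[
\deg v=O(n/\rho)\qquad\text{and}\qquad J_v=o(\tau\rho).
\]
Fix $v\in B'$. As $\deg v=O(\alpha)$, we have $\alpha o_v+X_v\le2\varepsilon\tau\alpha$. The set $K:=\{u\mid b_u\ge\tau/4\}$ contains $W$ and all leaves. Apply Corollary~\ref{cor:cover} with $H=s_v$, $\theta=\tau/8$ and $\kappa=1/2$. It shows that $s_v$ fails to dominate at least $\tau\rho/128$ non-leaves of $L$.

At most $X_v\le\tau\rho/512$ of these nodes are far from $v$. Each of the others is $v$, or buys an edge to $v$, or is adjacent to such a buyer. By Lemma~\ref{lem:uni}(d) there are at most $1+O(\tau)\,\inn_v+J_v$ of them. Hence $\inn_v=\Omega(\rho)$. Since $\deg v=O(n/\rho)$, we conclude that $\rho=\Theta(\sqrt n)$ and that $B'$ receives $\Omega(\tau n)$ edges.

Finally, we show that a coalition can do without these edges. Only $o(\tau n)$ of them are bought by $L$, and every player buys $O(\tau)$ of them. So for some constant $\eta>0$, there are $\Omega(n)$ players $w\in W$ with $|s_w\cap B'|\ge\eta\tau$. Put $\lambda_w:=\sum_{u\in s_w\cap B'}|N[u]\cap L|$. Because $B'\subseteq L$ and $L$ spans $o(\tau n)$ edges,
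\[
\sum_w\lambda_w\le O(\sqrt n)\sum_{u\in B'}|N[u]\cap L|=o(\tau\rho n).
\]
Thus one of these players $w$ has $\lambda_w=o(\tau\rho)$. The set $H:=s_w\sm B'$ has size at most $t-\eta\tau+o(\tau)$. By~\eqref{eq:W}, it dominates all but $o(\tau\rho)$ nodes of $L$. This contradicts Corollary~\ref{cor:cover} with $K=W$ and $\theta=\eta\tau/2$.

\medskip\noindent\emph{Case 3: $\alpha\to\infty$ and $\tau=\Omega(\sqrt n)$.}
All but $o(n)$ nodes have degree $o(\tau\alpha)$, so $\Omega(n)$ players have budget at least $\tau/8$. Corollary~\ref{cor:cover} with $H=\emptyset$ gives $\tau\rho=O(n)$. Therefore $\tau$ and $\alpha$ are both $\Theta(\sqrt n)$. There are $O(\sqrt n)$ leaves, so Lemma~\ref{lem:uni}(d) yields $o_u=O(\sqrt n)$ for all $u$.

Let $g:=\lceil n^{3/4}\rceil$. Call $u$ \emph{ordinary} if $\deg u\le g$, $X_u\le g$ and $k_u\le n^{1/4}$. All but $O(g)$ nodes are ordinary. For ordinary $u$ and $v$, Lemma~\ref{lem:uni}(c) and the definition of $\tau$ give
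\begin{equation}\label{eq:mindeg}
o_v\le\tau+O(n^{1/4})\le\deg u+O(n^{1/4}).
\end{equation}
Set aside as a \emph{reserve} the $g$ ordinary players who buy the most edges. List the other ordinary players as $V=\{v_1,\dots,v_M\}$ with $o_{v_1}\le\dots\le o_{v_M}=:t$. Then $M=n-O(g)$, and $t=\Theta(\sqrt n)$ because $V$ buys $\Theta(n^{3/2})$ edges. Let $K_j$ consist of $v_{j+1},\dots,v_M$ and the reserve. Its members have reduced cost at least $\alpha o_{v_j}-g$.

Suppose that the members of $K_j$ drop all their edges, form a star, and buy $O(n/g)$ further edges each in order to dominate $N$. Their reduced costs are then at most $j+O(g)$. Some member does not profit, so
\begin{equation}\label{eq:rank}
o_{v_j}\le j/\alpha+O(n^{1/4})\qquad\text{for all }j\le M.
\end{equation}

We also need a sharper form of Corollary~\ref{cor:cover}. Let $\cov_j(H)$ be the number of indices $i\le j$ with $s_{v_i}\cap H\ne\emptyset$. Let $\cp_j(u):=o_u+(n-j)/\alpha$ if $u$ is ordinary, and $\cp_j(u):=o_u$ otherwise. We claim that
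\begin{equation}\label{eq:sharp}
\cov_j(H)+\sum_{u\in H}\cp_j(u)\le j+o(n)\qquad\text{whenever }|H|\le o_{v_j}.
\end{equation}

Let $C$ be a large constant, and assume first that $1\le|H|\le o_{v_j}-Cn^{1/4}$. The players of $K_j\sm H$ drop their edges, buy edges to $H$, and buy $O(n/g)$ further edges each so that they dominate $N$. Suppose that the nodes $v_i\notin H$ with $i\le j$ and $s_{v_i}\cap H=\emptyset$ can be assigned to $H$ so that each $u\in H$ gets at most $(\cp_j(u)-Cn^{1/4})^+$ of them. Every $u$ that gets a node joins the coalition and replaces her strategy by her assigned nodes. Then all members profit:
\begin{itemize}
\item A player of $K_j\sm H$ is within distance two of all ordinary nodes and within distance three of the others. Her reduced cost is at most $\alpha|H|+O(g)<\alpha o_{v_j}-g$.
\item A deviating $u\in H$ has no far node, and $\inn_u$ drops by at most $|H|$. If $u$ is ordinary, then $\inn_u$ in fact grows by at least $n-j-O(g)$. In both cases she profits by~\eqref{eq:cost}.
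\end{itemize}
So no such assignment exists, and~\eqref{eq:sharp} holds with error $O(g)$.

Now let $H$ be any set with $|H|\le o_{v_j}$. If $|H|\le n^{3/8}$, then~\eqref{eq:sharp} is trivial because $\cp_j(u)=O(\sqrt n)$. Otherwise, attribute each index $i$ counted by $\cov_j(H)$ to one node of $s_{v_i}\cap H$. The left-hand side of~\eqref{eq:sharp} is $O(n)$, and it is now a sum of contributions of the nodes of $H$. Removing the $\lceil Cn^{1/4}\rceil$ nodes of least contribution lowers it by $O(n^{7/8})$ and leads to the case already treated. This proves~\eqref{eq:sharp}.

We apply~\eqref{eq:sharp} to a modification of $s_{v_j}$. For $u\in s_{v_j}\cap V$, let $\pi_j(u)$ be the number of indices $i\le j$ with $u\in s_{v_i}$. Whenever $o_u+\pi_j(u)<t$, replace $u$ by a new reserve player. This lowers $\cov_j$ by at most $\pi_j(u)$ and raises the sum of the values $\cp_j$ by at least $t-o_u$. With $a_j:=|s_{v_j}\cap V|$ we obtain
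\begin{equation}\label{eq:one}
\sum_{u\in s_{v_j}}o_u+\sum_{u\in s_{v_j}\cap V}\big(t-o_u-\pi_j(u)\big)^++a_j\frac{n-j}{\alpha}
\le j-\cov_j(s_{v_j})+o(n).
\end{equation}

Sum~\eqref{eq:one} over $j\le M$. Up to $o(n^2)$, the right-hand side counts the unordered pairs in $V$ with disjoint strategies. Only $O(n^{3/2})$ pairs are adjacent or far. Every other counted pair is joined by a path of length two whose middle node buys at least one of the two edges. There are at most $\sum_j\sum_{u\in s_{v_j}}o_u$ such paths in which she buys exactly one. There are at most $\sum_ja_j^2/2+O(gn)$ in which she buys both. Hence
\begin{equation}\label{eq:sum}
\sum_j\sum_{u\in s_{v_j}\cap V}\big(t-o_u-\pi_j(u)\big)^+
+\sum_ja_j\Big(\frac{n-j}{\alpha}-\frac{a_j}{2}\Big)\le o(n^2).
\end{equation}

Consider the first term. For fixed $u\in V$, the numbers $\pi_j(u)$ run through $1,\dots,\inn_u-q_u$, where $q_u$ counts the players outside $V$ who buy an edge to $u$. We have $\sum_uq_u=O(n^{5/4})$, and $\inn_u\ge t-o_u-O(n^{1/4})$ by~\eqref{eq:mindeg}. So the first term is at least $\frac12\sum_{u\in V}(t-o_u)^2-o(n^2)$. By~\eqref{eq:rank}, which also gives $\alpha t\le M+o(n)$, this is at least
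\[
\frac12\int_0^{\alpha t}(t-x/\alpha)^2\,dx-o(n^2)=\frac{\alpha t^3}{6}-o(n^2).
\]
Since $0\le a_j\le t$, the second term is at least
\[
-t\sum_j\Big(\frac t2-\frac{n-j}{\alpha}\Big)^+\ge-\frac{\alpha t^3}{8}-o(n^2).
\]
Thus~\eqref{eq:sum} gives $\alpha t^3/24\le o(n^2)$. But $\alpha t^3=\Theta(n^2)$, a contradiction.
\qed
\end{proof}

\section{Structure}

We now find a node that is adjacent to almost all others, and then analyze the nodes that it misses. We use Theorem~\ref{thm:sparse} throughout. For $\Gamma\subseteq N$ let
\[
I^\Gamma_v:=\sum_{u\notin\Gamma:\ v\in s_u}\deg u .
\]
This bounds the number of nodes that $v$ reaches in one or two steps when the first edge is bought by a neighbor outside $\Gamma$.

\begin{theorem}\label{thm:hub}
Some node has only $O(\alpha)$ non-neighbors.
\end{theorem}
\begin{proof}
Suppose that every node has $\omega(\alpha)$ non-neighbors. A leaf is far from all non-neighbors of its neighbor, so there are no leaves. Put $\varepsilon:=\sqrt{\alpha/n}$, and let $\Gamma$ be the set of nodes of degree at least $\varepsilon n$. Then $|\Gamma|=O(1/\varepsilon)=o(n/\alpha)$.

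We claim that every node of degree at most $n/2$ buys $O(1)$ edges, and that $\Gamma$ buys $o(n/\alpha)$ edges in total. If $\alpha\to\infty$, this follows from Lemma~\ref{lem:uni}(d). Let $\alpha=O(1)$, and let $w$ be a non-neighbor of $u$ of least degree. Apply Lemma~\ref{lem:uni}(b) to $N[w]$ together with the nodes other than $u$ that are far from $w$. This gives $o_u\le\deg w+O(1)$. The bound is $O(1)$ if $\deg u\le n/2$, and it is $o(n)$ for the $O(1)$ remaining nodes. The claim follows.

Hence $\sum_vI^\Gamma_v=O(n)$. Let $V$ be the set of nodes outside $\Gamma$ that receive no edge from $\Gamma$, so that $|N\sm V|=o(n/\alpha)$. Every node has $n-O(\alpha)$ nodes within distance two. If $v\in V$ and $o_v\le1$, this forces $I^\Gamma_v=\omega(\alpha)$. So all but $o(n/\alpha)$ players buy at least two edges.

Next we show that all but $o(n)$ players buy two edges to $\Gamma$. Otherwise $\Omega(n)$ nodes $v\in V$ have $I^\Gamma_v\le\varepsilon n$ and at most one neighbor in $\Gamma$. Such a node reaches only $O(\varepsilon n)$ nodes within two steps through neighbors outside $\Gamma$. So it has a neighbor of degree $n-o(n)$. There are $O(1)$ nodes of this degree. One of them, say $r$, is therefore the only neighbor in $\Gamma$ of every node in some set $S\subseteq V$ of size $\Omega(n)$.

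Let $z$ be a non-neighbor of $r$ of degree at most $n/2$. It reaches all but $O(\alpha)$ nodes of $S$ within two steps, and it does so through neighbors outside $\Gamma$. Its own edges account for $O(\varepsilon n)$ of them, so $I^\Gamma_z=\Omega(n)$. Thus $r$ has $O(1)$ non-neighbors, a contradiction.

Now let every player with $o_v\ge2$ mark two of her edges, both to $\Gamma$ if possible. Only $o(n)$ marked edges end outside $\Gamma$. So only $o(n/\alpha)$ nodes receive $\alpha-1$ or more marked edges, contradicting Lemma~\ref{lem:merge}.
\qed
\end{proof}

Fix a node $r_0$ as in Theorem~\ref{thm:hub}, and let $Y:=N\sm N[r_0]$. By Lemma~\ref{lem:uni}(a), $Y\neq\emptyset$. We complete the proof of Theorem~\ref{thm:main} separately for bounded and unbounded prices.

\begin{proof}[Theorem~\ref{thm:main}, $\alpha=O(1)$]
Here $|Y|=O(1)$. By Lemma~\ref{lem:uni}(b), every player other than $r_0$ buys at most $|Y|+1$ edges. Let $Q$ contain, for each $z\in Y$, the nodes of one shortest path from $r_0$ to $z$, the nodes of $s_z$, and the nodes far from $z$. Then $|Q|=O(1)$. Every $v\notin Q$ is adjacent to $r_0$ and has no far node. Moreover:
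\begin{enumerate}
\item[(i)] $v$ is not adjacent to all of $Y$. Otherwise she buys all these edges, and dropping them adds at most $2|Y|<\alpha|Y|$ to her distances.
\item[(ii)] If $v$ buys an edge to $u\ne r_0$, then $N[u]$ meets $Y$. Otherwise dropping it adds only $1$ to her distances.
\end{enumerate}

Call $v\notin Q$ \emph{remote} if it has no neighbor in $Q\sm\{r_0\}$. By (ii), nobody except possibly $r_0$ buys an edge to a remote node $v$. By (i), $v$ needs at least two neighbors outside $Q$ to reach all of $Y$ in two steps. So $v$ buys two edges to nodes outside $Q$.

Suppose that there are at least $\lceil\alpha\rceil|Y|$ remote nodes. Assign to the nodes $z\in Y$ disjoint groups of $\lceil\alpha\rceil$ remote nodes. Each node in the group of $z$ replaces two such edges by one edge to $z$, and each $z\in Y$ adds an edge to $r_0$. Afterwards no two nodes are far. A deviating remote node $v$ lowers $o_v$ and keeps $\inn_v$. Each $z$ raises $o_z$ by one and $\inn_z$ by $\lceil\alpha\rceil$. By~\eqref{eq:cost} all of them profit, a contradiction.

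So there are $O(1)$ remote nodes. Together with $Q\sm\{r_0\}$ they dominate $N\sm\{r_0\}$, and Lemma~\ref{lem:uni}(b) gives $o_{r_0}=O(1)$. Therefore all but $O(1)$ players buy an edge to $r_0$ and an edge to another node of $Q$. Marking these edges contradicts Lemma~\ref{lem:merge}.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}, $\alpha\to\infty$]
Every player buys $O(1)$ edges to non-leaves. Every node has $n-O(\alpha)$ nodes within distance two, so $G$ has diameter at most four. The neighbor of a leaf has degree $n-O(\alpha)$, so only $O(1)$ nodes have leaves. Each has at most $\alpha$ leaves, since otherwise one of its non-neighbors would buy an edge to it. We proceed in four steps.

\medskip\noindent\emph{Step 1: Almost all edges lead to a few nodes.}
There are $O(\alpha^2)$ far pairs with a node in $Y$. So all but $O(\alpha)$ nodes $w$ are adjacent to $r_0$ and far from at most $\alpha/40$ nodes of $Y$. Suppose that such a $w$ buys an inner edge to $u\ne r_0$. Dropping it affects only her distances to $u$, to $N[u]\cap Y$, and to the nodes of $Y$ that are far from her. By Lemma~\ref{lem:uni}(d),
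\[
\alpha\le20\,\big(1+|N[u]\cap Y|+\alpha/40\big).
\]
So $u$ has $\Omega(\alpha)$ edges to $Y$. All but $O(1)$ of them are bought by $Y$ or end in a leaf. The non-leaves have only $O(\alpha)$ such edges in total, so there are $O(1)$ possible nodes $u$.

Let $\Gamma_0$ consist of these nodes, $r_0$, and the neighbors of leaves. Then $|\Gamma_0|=O(1)$, and only $O(\alpha)$ inner edges are bought to nodes outside $\Gamma_0$. Obtain $\Gamma$ from $\Gamma_0$ by adding all nodes of degree at least $\sqrt\alpha$. Then $|\Gamma|=O(\sqrt\alpha)$.

The sum of $I^\Gamma_v$ over the non-leaves $v\notin\Gamma$ has $O(\alpha)$ terms $\deg u=\inn_u+O(1)$. Each such $u$ is a non-leaf outside $\Gamma$ and occurs $O(1)$ times. So this sum is $O(\alpha)$. Let $Q$ consist of $\Gamma$ and of the non-leaves $v$ that receive an edge from $\Gamma$ or have $I^\Gamma_v\ge\sqrt\alpha$. Then $|Q|=O(\sqrt\alpha)$.

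Call the $n-O(\alpha)$ non-leaves outside $Q$ \emph{regular}. A regular node has degree less than $\sqrt\alpha$ and buys all its edges to $\Gamma$. Through neighbors outside $\Gamma$ it reaches only $O(\sqrt\alpha)$ nodes within two steps.

\medskip\noindent\emph{Step 2: Every regular node buys at least two edges.}
A regular node $v$ has a neighbor $h\in\Gamma$, because $X_v=O(\alpha)$. Suppose that $s_v=\{h\}$. As $v$ is not a leaf, some $w\notin\Gamma$ buys an edge to $v$. Deleting this edge removes $O(\sqrt\alpha)$ nodes from each ball of radius two, so the diameter stays at most four.

Let $U$ be the set of nodes whose distance from $w$ grows under this deletion. Each distance grows by at most three, so $|U|\ge\alpha/3$. In $G$, every node of $U$ is reached from $w$ by a shortest path of length at most three that starts with $wv$. For all but $O(\sqrt\alpha)$ of them, this path continues through $h$. So replacing $wv$ by $wh$ lowers the cost of $w$ by at least $\alpha/3-O(\sqrt\alpha)$, a contradiction.

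\medskip\noindent\emph{Step 3: Almost all nodes have the same two neighbors.}
For $r\in\Gamma$ let $f(r):=\sum_{\ell}(d(r,\ell)-1)$, where $\ell$ ranges over the leaves. Let $Q_r$ contain one shortest path from $r$ to each node of $Q$. Then $|Q_r|=O(\sqrt\alpha)$.

Let $K$ be a non-empty set of regular nodes outside $Q_r$ such that all other regular nodes outside $Q_r$ are adjacent to $r$. If all members of $K$ switch to the strategy $\{r\}$, then no distance from $r$ grows. Some member does not profit, so
\begin{equation}\label{eq:star}
\min_{v\in K}e_v\le\alpha+f(r)+O(\sqrt\alpha).
\end{equation}
Take for $K$ all regular nodes outside $Q_r$. By Step~2 we obtain $f(r)\ge\alpha-o(\alpha)$ for every $r\in\Gamma$. In particular, there are $\Omega(\alpha)$ leaves.

We may assume that each node has either $\Theta(\alpha)$ or $o(\alpha)$ leaves. In the first case we call it \emph{heavy}. Apply Lemma~\ref{lem:peel} to the leaves of the heavy nodes. The neighbor $r$ of the resulting leaf is heavy and satisfies $f(r)\le\alpha+o(\alpha)$. The leaves of $r$ do not contribute to $f(r)\ge\alpha-o(\alpha)$, so there is a second heavy node $r'$.

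Consider a regular node $v$ with $s_v\ne\{r,r'\}$. Either $o_v\ge3$, or $o_v=2$ and $v$ is far from the leaves of $r$ or of $r'$. Thus $e_v\ge(2+\Omega(1))\alpha$. By~\eqref{eq:star}, the set of such nodes outside $Q_r$ is empty. It follows that $n-O(\alpha)$ nodes have exactly the neighbors $r$ and $r'$. We call all nodes with exactly these neighbors \emph{connectors}.

\medskip\noindent\emph{Step 4: The remaining graphs are not stable.}
The set $\{r,r'\}$ dominates $N$, since an undominated node is far from all connectors and would buy an edge to $r$. Suppose that $v\notin\{r,r'\}$ buys an edge to $u\notin\{r,r'\}$. If $v$ is adjacent to both $r$ and $r'$, then dropping this edge adds only $1$ to her distances. If $v$ is adjacent only to $r$, say, then redirecting the edge to $r'$ keeps her degree and lowers $X_v$ from a positive value to $0$. Both moves are profitable.

So every node other than $r$ and $r'$ is a leaf or a connector. Connectors buy both their edges, because $r$ or $r'$ could drop such an edge at a loss of at most $2$. Let $r$ and $r'$ have $p$ and $p'$ leaves, respectively, and let $\delta:=d(r,r')\in\{1,2\}$. A leaf of $r$ gains $\delta(p'+1)$ in distance by buying an edge to $r'$. A connector loses the same amount by dropping her edge to $r'$. By symmetry we obtain $\alpha=\delta(p'+1)=\delta(p+1)$.

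If $\delta=2$, fix a connector $x$ and let all other connectors switch to the strategy $\{x\}$. Each saves $\alpha$, and her distances grow by $2(p+1)-1=\alpha-1$. This is a contradiction.

So $\delta=1$ and $\alpha=p+1$. No leaf buys its edge, since it would gain $1$ by moving from $r$ to $r'$ or vice versa. Assume without loss of generality that $r$ buys $rr'$. Take a leaf $\ell$ of $r$ and a leaf $\ell'$ of $r'$. Let $r$ replace her two edges $rr'$ and $r\ell$ by the single edge $r\ell'$, and let $\ell'$ buy the edge $\ell'\ell$.

Player $r$ moves one step closer to $\ell'$ and one step away from $r'$, $\ell$ and the other $p-1$ leaves of $r'$. So she saves $\alpha$ and loses $p<\alpha$. Player $\ell'$ moves two steps closer to $\ell$ and one step closer to $r$ and the other $p-1$ leaves of $r$. So she pays $\alpha$ and gains $p+2>\alpha$. Both profit, and this contradiction proves Theorem~\ref{thm:main}.
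\qed
\end{proof}

\appendix

\section{Missing proofs of Section~\ref{sec:dev}}\label{app}

\begin{proof}[Lemma~\ref{lem:uni}]
(a) Suppose that some node is adjacent to all others. Since $G$ is not a star, some edge avoids this node. Its buyer can drop it and add only $1<\alpha$ to her distances.

(b) If $u$ switches to the strategy $D$, then no node is far from her. Hence $(\alpha-1)o_u-\inn_u\le e_u\le(\alpha-1)|D|-\inn_u$.

(c) Let $w$ attain the minimum in the definition of $\tau$. If $u$ adds edges to all nodes of $N[w]$, then her distance to each node $z$ is at most $\max\{1,d(w,z)\}$. So $X_u\le\alpha(\deg w+1)+X_w=\alpha(\tau+1)$.

Fix a shortest path tree rooted at $w$, and let $k_u$ be the number of children of $u$. The same distance bound holds if $u$ buys edges only to $N[w]$ and to her children. Hence $(\alpha-1)o_u\le(\alpha-1)(\deg w+1+k_u)+X_w$, which gives the claim.

(d) Recall that $n>2\alpha$. By Lemma~\ref{lem:peel}, some node $z$ has at least $n-\alpha$ nodes within distance two. A player at distance six or more from $z$ would gain at least $n-\alpha>\alpha$ by buying an edge to $z$. So the diameter is at most $10$.

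Suppose that an inner edge $xy$ is a bridge, with $x$ on the smaller side. Then a neighbor of $x$ other than $y$ gains at least $n/2>\alpha$ by buying an edge to $y$. So no inner edge $xy$ is a bridge. In a shortest path tree rooted at $y$, some other edge of $G$ therefore leaves the subtree of $x$. It closes a cycle through $xy$ of length at most $21$. This proves the first claim.

Now let $u$ buy $q$ inner edges. Form an auxiliary graph on the neighbors of $u$ by joining two of them if their distance in $G-u$ is at most $19$. The other endpoints of the $q$ edges are not isolated in it. Properly color a spanning forest of this graph with two colors. One color class contains $q'\ge q/2$ of these endpoints.

Let $u$ drop the corresponding $q'$ edges and add edges to $N[w]$, with $w$ as in (c). Each dropped neighbor is within distance $19$ in $G-u$ of a retained one. So no distance from $u$ grows by more than $20$. Only the distances to dropped neighbors and to nodes far from $w$ can grow at all. Hence
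\[
(\alpha-20)\,q'\le\alpha(\deg w+1)+20X_w\le21\alpha\tau,
\]
and $q\le84\tau$. The edges that a non-leaf buys to non-leaves are inner edges, and a leaf buys at most one edge. This proves the second claim.
\qed
\end{proof}

\end{document}
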